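\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gap}{\vskip 0.07in}

\begin{document}
\baselineskip 0.21in

\title{\textbf{Optimal Constants in the Weak Stability of $\ell_1$-minimization Methods}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Zhao, Jiang and Luo proved that $\ell_1$-minimization is weakly stable under the weak range space property of the transposed design matrix. Their error bounds involve Robinson's constants, which depend on the measurements, and their bound for the quadratically constrained model carries an additional approximation error. In this paper, we determine the best possible stability constant for every design matrix. It is a maximum of finitely many ratios, obtained by splitting the null vectors of minimal support into two parts. If $C$ denotes this constant for the $\ell_1$-error, then the distance from any vector to the solution set is at most $C$ times its best $k$-term approximation error plus $C-1$ times the quotient norm of its residual. Neither coefficient can be reduced, for any matrix. The same $C$ is the optimal coefficient of the $k$-term error for every constraint norm and every noise level, and no approximation error is needed. Under the null space property, we also obtain the exact constant in the classical bound for all minimizers, which can be smaller than the usual $2(1+\rho)/(1-\rho)$ by an arbitrarily large factor. Finally, we prove a sharp lower bound on $C$ in terms of the largest admissible sparsity level, and we evaluate $C$ for bipartite graphs and graphs of odd girth.

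\newpage

\section{Introduction}

A reconstruction method is useful only if it tolerates noisy measurements and data that are not exactly sparse. We study this question for the $\ell_1$-minimization model
\begin{equation}\label{P}
\min_z\{\|z\|_1:~\phi(Az-y)\le\varepsilon\},
\end{equation}
where $A\in\R^{m\times n}$ has rank $m<n$, $\phi$ is a norm on $\R^m$, and $\varepsilon\ge0$. Its solution set is denoted by $\Delta_\phi(y,\varepsilon)$. For $\varepsilon=0$ we obtain standard $\ell_1$-minimization, whose solution set and optimal value are
$$\Delta(y):=\mathrm{argmin}\{\|z\|_1:Az=y\},\qquad \|y\|_A:=\min\{\|z\|_1:Az=y\}.$$
The function $\|\cdot\|_A$ is a norm on $\R^m$, known as the quotient norm. The lack of sparsity of $x$ is measured by $\sigma_k(x)_1:=\min\{\|x-z\|_1:\|z\|_0\le k\}$.

The classical theory bounds the error of every minimizer, under the restricted isometry property \cite{CRT,CZ} or the null space property (NSP) \cite{CDD,FR}. For instance, the stable NSP of order $k$ with constant $\rho<1$ gives \cite[Theorem 4.12]{FR}
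\begin{equation}\label{classic}
\|x-x^*\|_1\le\frac{2(1+\rho)}{1-\rho}\,\sigma_k(x)_1\quad\textrm{for all }x^*\in\Delta(Ax).
\end{equation}
Zhao, Jiang and Luo \cite{ZJL} introduced \emph{weak stability}, which asks only that some minimizer be close to $x$. They characterized it by the weak range space property (weak RSP) of order $k$ of $A^T$. Under this property, their main result \cite[Theorem 3.2]{ZJL} provides $x^*\in\Delta(y)$ with
\begin{equation}\label{old}
\|x-x^*\|_2\le\gamma(A,y)\{2\sigma_k(x)_1+(1+c)\|Ax-y\|_1\}.
\end{equation}
Here $c=\|(AA^T)^{-1}A\|_{\infty\to\infty}$, and $\gamma(A,y)$ is the Robinson's constant \cite{H,R} of the optimality system. They proved similar bounds for $\phi=\|\cdot\|_1$ and $\|\cdot\|_\infty$, with constants depending on $(A,y,\varepsilon)$. For $\phi=\|\cdot\|_2$, they approximated the ball by a polytope. This adds an error $2\varepsilon'$ and makes the constant depend on $\varepsilon'$ as well \cite[Theorem 5.6]{ZJL}. The same method was applied to the Dantzig selector and LASSO in \cite{ZL}, and to models with linear side constraints in \cite{XZ}.

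A related line of work shows that the solution sets of linear programs and of $\ell_1$-regularized problems are Lipschitz continuous in the measurements \cite{MS,MWY,YYZ}. The mere existence of a stability constant independent of $y$ can be deduced from such results. Explicit estimates of Hoffman-type constants are available through circuit imbalances \cite{ENV} and, for LASSO, through the structure of the optimality system \cite{CMY}. To our knowledge, none of these results identifies the smallest stability constant of a given matrix, either in the weak sense or in the sense of (\ref{classic}).

The purpose of this paper is to find that constant. For each $p\in[1,\infty]$, we define a number $C_{k,p}$ by a finite formula depending only on the null space of $A$ (Definition 2.3). It is finite exactly when the weak RSP of order $k$ holds. For $p=1$, the main result (Theorem 3.3) reads
\begin{equation}\label{new}
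\min_{x^*\in\Delta(y)}\|x-x^*\|_1\le C_{k,1}\,\sigma_k(x)_1+(C_{k,1}-1)\|Ax-y\|_A\quad\textrm{for all }x,y,
\end{equation}
and \emph{both coefficients are optimal for each individual matrix}. For $p>1$, we obtain the optimal first coefficient, and we determine the second to within an additive $1$. The constant $C_{k,2}$ never exceeds the coefficient $2\gamma(A,y)$ in (\ref{old}), which is unbounded in $y$ when $m\ge2$. Moreover, $C_{k,p}$ remains the optimal coefficient of $\sigma_k(x)_1$ for (\ref{P}), whatever $\phi$ and $\varepsilon$ are. In particular, the term $\varepsilon'$ and the dependence on $(y,\varepsilon,\varepsilon')$ disappear from the bounds of \cite{ZJL}.

Several of our tools are borrowed. Conformal decomposition into elementary vectors is due to Rockafellar \cite{Ro}, and decompositions of this kind are standard in proximity theorems for linear and integer programs \cite{CGST,ENV}. Cycles and extreme null vectors were used to analyze exact recovery in \cite{ZKV,KZV}. Absorbing the residual into the signal is the idea behind Wojtaszczyk's quotient property \cite{W}; see also \cite{BA}. The reduction of a noisy model to standard $\ell_1$-minimization at its fitted value appears, for penalized models, in \cite[Theorem 2.1]{YYZ}. What we add is a simultaneous decomposition of a vector and its reconstruction. It respects both optimality and $\sigma_k(\cdot)_1$, so nothing is lost in the constant.

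Section 2 defines the constants and establishes the decomposition. Section 3 treats standard $\ell_1$-minimization, and section 4 treats the noisy models. In section 5, we compare our constants with existing ones and evaluate them in special cases.

\emph{Notation.} Throughout, $A\in\R^{m\times n}$ has rank $m<n$, $k$ is an integer with $1\le k\le n$, and $p\in[1,\infty]$. We write ${\cal N}(A)$ for the null space of $A$ and ${\cal R}(A^T)$ for the range of $A^T$. For $S\subseteq\{1,\dots,n\}$, $\overline S$ is its complement, and $x_S\in\R^n$ equals $x$ on $S$ and zero elsewhere. Absolute values, positive parts $(\cdot)^+$ and inequalities of vectors are componentwise. The vector of ones is $e$, and the first unit vector is $e^1$. Finally, $\dist_p(x,\Omega):=\min_{z\in\Omega}\|x-z\|_p$ for a nonempty compact set $\Omega$.

\section{Weak RSP of order $k$ of $A^T$ and elementary vectors}

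We begin with the matrix properties used in the paper.

\gap
\textbf{Definition 2.1.} (a) (Weak RSP of order $k$ of $A^T$) \cite{ZJL} For all disjoint $S_1,S_2$ with $|S_1|+|S_2|\le k$, some $\eta\in{\cal R}(A^T)$ with $\|\eta\|_\infty\le1$ equals $1$ on $S_1$ and $-1$ on $S_2$.

(b) (NSP of order $k$) \cite{CDD,FR} $\|v_S\|_1<\|v_{\overline S}\|_1$ whenever $0\ne v\in{\cal N}(A)$ and $|S|\le k$.

(c) (Stable NSP of order $k$ with constant $\rho\in(0,1)$) \cite{FR} $\|v_S\|_1\le\rho\|v_{\overline S}\|_1$ whenever $v\in{\cal N}(A)$ and $|S|\le k$.
\gap

Call a vector $z$ \emph{minimal} if $z\in\Delta(Az)$, i.e., $\|z\|_1=\|Az\|_A$. By the optimality condition, $z$ is minimal if and only if ${\cal R}(A^T)$ contains a subgradient of $\|\cdot\|_1$ at $z$. Hence \emph{the weak RSP of order $k$ holds if and only if every $k$-sparse vector is minimal}. The NSP of order $k$ holds if and only if $\Delta(Ax)=\{x\}$ for every $k$-sparse $x$ \cite[Theorem 4.5]{FR}.

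An \emph{elementary vector} is a nonzero $g\in{\cal N}(A)$ whose support does not properly contain the support of another nonzero null vector. It has at most $m+1$ nonzero entries and is determined by its support up to a scalar. A finite sum $x=\sum_jx^j$ is \emph{conformal} if $|x|=\sum_j|x^j|$, i.e., if there is no cancellation in any coordinate.

\gap
\textbf{Lemma 2.2.} (Rockafellar \cite{Ro}) \emph{Every vector in ${\cal N}(A)$ is a (possibly empty) conformal sum of elementary vectors.}
\gap

\textbf{Definition 2.3.} A \emph{split} is a pair $(a,b)=(g_T,-g_{\overline T})$, where $g$ is an elementary vector and $T\subseteq\{1,\dots,n\}$. Thus $a-b=g$ and $Aa=Ab$. Let ${\cal C}$ be the set of splits for which $b$ is minimal, and define
\begin{equation}\label{C}
C_{k,p}:=\max_{(a,b)\in{\cal C}}\frac{\dist_p(a,\Delta(Aa))}{\sigma_k(a)_1},\qquad
\widehat C_{k,p}:=\max_{(a,b)\in{\cal C}}\frac{\|a-b\|_p}{\sigma_k(a)_1},
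\end{equation}
with the conventions $0/0=0$ and $t/0=\infty$ for $t>0$.
\gap

The set ${\cal C}$ contains the pairs $(g,0)$, and it is finite up to scaling. Since the ratios are scale invariant, each maximum runs over finitely many values. Clearly $C_{k,p}\le\widehat C_{k,p}$.

Conformal sums are compatible with both sparsity and minimality.

\gap
\textbf{Lemma 2.4.} \emph{Let $z=\sum_jz^j$ be a conformal sum.}

(i) \emph{$\sum_j\sigma_k(z^j)_1\le\sigma_k(z)_1$.}

(ii) \emph{If $z$ is minimal, then every $z^j$ is minimal, and $\sum_jw^j\in\Delta(Az)$ for any choice of $w^j\in\Delta(Az^j)$.}
\gap

\emph{Proof.} Let $S$ index $k$ largest entries of $|z|$. Then $\sigma_k(z)_1=\|z_{\overline S}\|_1=\sum_j\|z^j_{\overline S}\|_1$, which gives (i). For (ii), note that $A\sum_jw^j=Az$. Therefore
$$\|z\|_1\le\Big\|\sum_jw^j\Big\|_1\le\sum_j\|w^j\|_1\le\sum_j\|z^j\|_1=\|z\|_1.$$
Equality must hold throughout. So $\sum_jw^j\in\Delta(Az)$, and $\|z^j\|_1=\|w^j\|_1$ for each $j$. ~$\Box$
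\gap

The \emph{common part} of $x,z\in\R^n$ is the vector $r$ whose entry $r_i$ is the median of $0,x_i,z_i$. Thus $r_i=0$ if $x_iz_i\le0$, and otherwise $r_i$ is whichever of $x_i,z_i$ is closer to zero. The sums $x=r+(x-r)$ and $z=r+(z-r)$ are conformal. Also $(x_i-r_i)(z_i-r_i)\le0$ for every $i$, so that
\begin{equation}\label{common}
|x-z|=|x-r|+|z-r|.
\end{equation}

\textbf{Lemma 2.5.} \emph{Let $z\in\Delta(Ax)$, and let $r$ be the common part of $x$ and $z$.}

(i) \emph{The vector $r$ is minimal, $z-r\in\Delta(A(x-r))$, and}
$$\dist_p(x,\Delta(Ax))\le\dist_p\big(x-r,\Delta(A(x-r))\big).$$

(ii) \emph{There are finitely many $(a^j,b^j)\in{\cal C}$ such that}
\begin{equation}\label{dec}
x=r+\sum_ja^j,\qquad z=r+\sum_jb^j,
\end{equation}
\emph{and both sums are conformal.}
\gap

\emph{Proof.} Apply Lemma 2.4(ii) to $z=r+(z-r)$. Both summands are minimal, and $r+\Delta(A(z-r))\subseteq\Delta(Az)$. Since $Az=Ax$, this proves (i).

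For (ii), let $v=x-z\in{\cal N}(A)$. As $(x_i-r_i)(z_i-r_i)\le0$, there is $\theta\in[0,1]^n$ with
$$x_i-r_i=\theta_iv_i,\qquad z_i-r_i=-(1-\theta_i)v_i,\qquad i=1,\dots,n.$$
Write $\theta$ as a convex combination of the vertices of the cube. This gives weights $\lambda_T\ge0$, indexed by $T\subseteq\{1,\dots,n\}$, with $\sum_T\lambda_T=1$ and $\sum_{T\ni i}\lambda_T=\theta_i$. By Lemma 2.2, $v=\sum_lh^l$ is a conformal sum of elementary vectors. Hence
$$x-r=\sum_{l,T}\lambda_Th^l_T,\qquad z-r=-\sum_{l,T}\lambda_Th^l_{\overline T}.$$
The nonzero numbers $h^l_i$ all have the sign of $v_i$, so both sums are conformal. Thus the splits $(\lambda_Th^l_T,-\lambda_Th^l_{\overline T})$ with $\lambda_T>0$ satisfy (\ref{dec}). Their second components are minimal by Lemma 2.4(ii), so they belong to ${\cal C}$. ~$\Box$

\section{Optimal weak stability of standard $\ell_1$-minimization}

We first consider exact measurements and show that the worst signal always comes from a split.

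\gap
\textbf{Theorem 3.1.} \emph{With the conventions of Definition 2.3,}
\begin{equation}\label{sup}
C_{k,p}=\sup_{x\in\R^n}\frac{\dist_p(x,\Delta(Ax))}{\sigma_k(x)_1},\qquad
\widehat C_{k,p}=\sup_{x\in\R^n,\ z\in\Delta(Ax)}\frac{\|x-z\|_p}{\sigma_k(x)_1}.
\end{equation}
\emph{Moreover, $C_{k,p}<\infty$ if and only if $A^T$ has the weak RSP of order $k$, and $\widehat C_{k,p}<\infty$ if and only if $A$ has the NSP of order $k$.}
\gap

\emph{Proof.} Taking $(x,z)=(a,b)\in{\cal C}$ shows that each supremum is at least the corresponding constant. For the reverse inequalities, we may assume that the constant in question is finite. Given $x$ and $z\in\Delta(Ax)$, use the decomposition (\ref{dec}).

Let $w^j$ be an $\ell_p$-nearest point to $a^j$ in $\Delta(Aa^j)=\Delta(Ab^j)$. Since $r\in\Delta(Ar)$, Lemma 2.4(ii) shows that $x^*:=r+\sum_jw^j$ belongs to $\Delta(Az)=\Delta(Ax)$. By (\ref{C}) and Lemma 2.4(i),
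$$\|x-x^*\|_p\le\sum_j\|a^j-w^j\|_p\le C_{k,p}\sum_j\sigma_k(a^j)_1\le C_{k,p}\,\sigma_k(x)_1.$$
In the same way, $\|x-z\|_p\le\sum_j\|a^j-b^j\|_p\le\widehat C_{k,p}\,\sigma_k(x)_1$. This proves (\ref{sup}).

Under the weak RSP, $\sigma_k(a)_1=0$ implies $a\in\Delta(Aa)$, so all ratios defining $C_{k,p}$ are finite. Under the NSP, $\sigma_k(a)_1>0$ for every $(a,b)\in{\cal C}$, because $b\in\Delta(Aa)$ and $b\ne a$. So $\widehat C_{k,p}$ is finite. Conversely, let $x$ be $k$-sparse. By (\ref{sup}), $C_{k,p}<\infty$ forces $x\in\Delta(Ax)$, and $\widehat C_{k,p}<\infty$ forces $\Delta(Ax)=\{x\}$. ~$\Box$
\gap

The next bound is needed in the proof of the main result. It also shows that every matrix loses stability as $k$ approaches its largest admissible value. For $p=1$ it is attained for all $1\le k\le k^*$ (see section 5.2).

\gap
\textbf{Theorem 3.2.} \emph{Let $k^*$ be the largest order for which $A^T$ has the weak RSP, and let $1\le k\le k^*$. Then}
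$$C_{k,1}\ge\frac{2k^*}{k^*+1-k}\ge2,\qquad C_{k,p}\ge\frac{(k^*+1)^{1/p}}{k^*+1-k}.$$

\emph{Proof.} Nonzero null vectors are not minimal, so $k^*<n$, and some $(k^*+1)$-sparse vector $x^0$ is not minimal. Let $z^0$ be an $\ell_p$-nearest point to $x^0$ in $\Delta(Ax^0)$. Let $r$ be their common part, and put $x=x^0-r$ and $z=z^0-r$. By Lemma 2.5(i) and (\ref{common}), we have $z\in\Delta(Ax)$ and
\begin{equation}\label{low}
\dist_p(x,\Delta(Ax))\ge\|x^0-z^0\|_p=\big\||x|+|z|\big\|_p.
\end{equation}
Since $\|x\|_1-\|z\|_1=\|x^0\|_1-\|z^0\|_1>0$, the vector $x$ is not minimal. Its support lies in that of $x^0$, so it has exactly $k^*+1$ nonzero entries. Denote their absolute values by $\alpha_1\ge\dots\ge\alpha_{k^*+1}>0$, and their mean by $\bar\alpha$. Then
$$0<\sigma_k(x)_1\le(k^*+1-k)\bar\alpha,\qquad\|x\|_p\ge(k^*+1)^{1/p}\bar\alpha.$$
Together with (\ref{sup}) and (\ref{low}), this gives the bound on $C_{k,p}$.

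Now let $p=1$, and obtain $x'$ from $x$ by setting an entry of size $\alpha_{k^*+1}$ to zero. Being $k^*$-sparse, $x'$ is minimal. Since $Ax'=A(z+x'-x)$, it follows that $\|x'\|_1\le\|z\|_1+\alpha_{k^*+1}$. Therefore $\|x\|_1+\|z\|_1\ge2\|x'\|_1\ge2k^*\bar\alpha$, and (\ref{low}) gives the bound on $C_{k,1}$. ~$\Box$
\gap

We now come to the main result. Define
\begin{equation}\label{D}
D_{k,1}:=C_{k,1}-1,\qquad D_{k,p}:=\max\{1,C_{k,p}\}\quad\textrm{for }p>1.
\end{equation}

\textbf{Theorem 3.3.} (i) \emph{If $A^T$ has the weak RSP of order $k$, then for all $x\in\R^n$ and $y\in\R^m$,}
\begin{equation}\label{main}
\dist_p(x,\Delta(y))\le C_{k,p}\,\sigma_k(x)_1+D_{k,p}\|Ax-y\|_A.
\end{equation}

(ii) \emph{Conversely, suppose that (\ref{main}) holds for all $x,y$ with finite constants $C',D'\ge0$ in place of $C_{k,p},D_{k,p}$. Then $A^T$ has the weak RSP of order $k$, and}
$$C'\ge C_{k,p},\qquad D'\ge\max\{1,C_{k,p}-1\}.$$
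\emph{In particular, for $p=1$, a pair $(C',D')$ is valid if and only if $C'\ge C_{k,1}$ and $D'\ge C_{k,1}-1$.}
\gap

\emph{Proof.} (i) Write $C=C_{k,p}$, and let $S$ index $k$ largest entries of $|x|$. Choose $u\in\Delta(Ax-y)$ and put $x'=x-u$. Then $Ax'=y$ and $\|u\|_1=\|Ax-y\|_A$. Let $z$ be an $\ell_p$-nearest point to $x'$ in $\Delta(y)$, let $r$ be the common part of $x'$ and $z$, and put $s=x'-r$. By Lemma 2.5(i) and Theorem 3.1,
\begin{equation}\label{refined}
\|x'-z\|_p\le C\sigma_k(s)_1\le C\|s_{\overline S}\|_1.
\end{equation}
Let $d=|x-r|-|s|$. By (\ref{common}), $|x'-z|=|s|+|z-r|$, and so
\begin{equation}\label{coord}
|x-z|\le|x-r|+|z-r|=|x'-z|+d.
\end{equation}
Since $x-r=s+u$, we have $d\le|u|$. Each $r_i$ lies between $0$ and $x'_i$, so $r_i=(1-t_i)x'_i$ for some $t_i\in[0,1]$. This gives
\begin{equation}\label{ti}
s_i=t_i(x_i-u_i),\qquad x_i-r_i=t_ix_i+(1-t_i)u_i.
\end{equation}

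Suppose first that $p=1$. By Theorem 3.2, $C-1\ge1$. Hence $d_i\le(C-1)|u_i|$, and (\ref{ti}) yields
\begin{align*}
C|s_i|+d_i&=(C-1)|s_i|+|x_i-r_i|\\
&\le Ct_i|x_i|+\big[(C-1)t_i+1-t_i\big]|u_i|\le C|x_i|+(C-1)|u_i|.
\end{align*}
Combining these inequalities with (\ref{refined}) and (\ref{coord}), we obtain
$$\|x-z\|_1\le\sum_{i\in S}d_i+\sum_{i\notin S}(C|s_i|+d_i)\le C\|x_{\overline S}\|_1+(C-1)\|u\|_1,$$
which is (\ref{main}).

Suppose next that $p>1$. By (\ref{ti}), $|s_i|+d_i^+=\max\{|s_i|,|x_i-r_i|\}\le|x_i|+|u_i|$. Since $d_i^+\le|u_i|$,
$$C|s_i|+d_i^+=C(|s_i|+d_i^+)+(1-C)d_i^+\le C|x_i|+\max\{1,C\}|u_i|.$$
By (\ref{coord}), $\|x-z\|_p\le\|x'-z\|_p+\|d^+\|_1$. Using (\ref{refined}), we conclude that
$$\|x-z\|_p\le\sum_{i\in S}d_i^++\sum_{i\notin S}(C|s_i|+d_i^+)\le C\|x_{\overline S}\|_1+\max\{1,C\}\|u\|_1.$$

(ii) Taking $y=Ax$ and using Theorem 3.1 gives the weak RSP and $C'\ge C_{k,p}$. Taking $x=e^1$ and $y=0$ gives $1\le D'\|Ae^1\|_A\le D'$. Finally, let $x$ be arbitrary and let $S$ be as in (i). Applying the assumed bound to the $k$-sparse vector $x_S$ and to $y=Ax$ gives
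$$\dist_p(x,\Delta(Ax))\le\|x_{\overline S}\|_p+D'\|Ax_{\overline S}\|_A\le(1+D')\sigma_k(x)_1.$$
By Theorem 3.1, $C_{k,p}\le1+D'$. ~$\Box$
\gap

The same proof gives the optimal form of the classical bound, which concerns all minimizers.

\gap
\textbf{Corollary 3.4.} \emph{If $A$ has the NSP of order $k$, then for all $x,y$ and every $z\in\Delta(y)$,}
$$\|x-z\|_1\le\widehat C_{k,1}\,\sigma_k(x)_1+(\widehat C_{k,1}-1)\|Ax-y\|_A.$$
\emph{Neither coefficient can be decreased, even if the other is increased.}
\gap

\emph{Proof.} In the proof of Theorem 3.3(i), let $z\in\Delta(y)$ be arbitrary. Then $x'-z=s-(z-r)$, and $z-r\in\Delta(As)$ by Lemma 2.5(i). So Theorem 3.1 gives (\ref{refined}) with $C=\widehat C_{k,1}$. As $\widehat C_{k,1}\ge C_{k,1}\ge2$, the rest of that proof is unchanged.

Let $(C',D')$ be any valid pair. Applying the bound to $(x,Ax)$ and to $(x_S,Ax)$ gives $\|x-z\|_1\le\min\{C',1+D'\}\sigma_k(x)_1$ for all $z\in\Delta(Ax)$. By Theorem 3.1, $\min\{C',1+D'\}\ge\widehat C_{k,1}$. ~$\Box$

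\section{Robust weak stability of norm-constrained models}

We now turn to (\ref{P}) with an arbitrary norm $\phi$. This covers the three models of \cite{ZJL}. It also covers the Dantzig selector, for which $\phi(h)=\|A^Th\|_\infty$, and its generalizations in \cite{ZL}. Let
$$q_\phi:=\max\{\|h\|_A:\phi(h)\le1\}.$$
Since $\|h\|_A\le\|A^T(AA^T)^{-1}h\|_1$, for $\phi=\|\cdot\|_t$ we have $q_\phi\le\|(AA^T)^{-1}A\|_{\infty\to t'}$, where $1/t+1/t'=1$. For $t=1,\infty,2$, these upper bounds are the constants $c,c_1,c_2$ of \cite{ZJL}.

\gap
\textbf{Theorem 4.1.} (i) \emph{If $A^T$ has the weak RSP of order $k$, then for all $x,y$ and $\varepsilon\ge0$,}
$$\dist_p(x,\Delta_\phi(y,\varepsilon))\le C_{k,p}\,\sigma_k(x)_1+q_\phi D_{k,p}\{\phi(Ax-y)+\varepsilon\}.$$
\emph{In particular, with $C_1=C_{k,p}$ and $C_2=2q_\phi D_{k,p}$,}
\begin{equation}\label{robust}
\dist_p(x,\Delta_\phi(y,\varepsilon))\le C_1\sigma_k(x)_1+C_2\varepsilon\quad\textrm{whenever }\phi(Ax-y)\le\varepsilon.
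\end{equation}

(ii) \emph{Conversely, fix a single $\varepsilon>0$, and suppose that (\ref{robust}) holds with constants $C_1,C_2$ independent of $x$ and $y$. Then $A^T$ has the weak RSP of order $k$, and $C_1\ge C_{k,p}$.}

(iii) \emph{If $\phi=\|\cdot\|_A$ and $A^T$ has the weak RSP of order $k$, then for all $x,y$ and $\varepsilon\ge0$,}
$$\dist_1(x,\Delta_\phi(y,\varepsilon))\le C_{k,1}\,\sigma_k(x)_1+(C_{k,1}-1)\|Ax-y\|_A+\varepsilon,$$
\emph{and none of the three coefficients can be decreased.}
\gap

\emph{Proof.} (i) Fix $\bar z\in\Delta_\phi(y,\varepsilon)$. Every point of $\Delta(A\bar z)$ has the same residual as $\bar z$ and no larger $\ell_1$-norm. Hence $\Delta(A\bar z)\subseteq\Delta_\phi(y,\varepsilon)$. Now apply Theorem 3.3(i) with $A\bar z$ in place of $y$, and use
\begin{equation}\label{fit}
\|Ax-A\bar z\|_A\le q_\phi\{\phi(Ax-y)+\phi(A\bar z-y)\}.
\end{equation}

(ii) Fix $x$. For $t>0$, apply (\ref{robust}) to $tx$ and $y=tAx$, and divide by $t$. This gives $z^t\in\Delta_\phi(Ax,\varepsilon/t)$ with
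$$\|x-z^t\|_p\le C_1\sigma_k(x)_1+C_2\varepsilon/t.$$
We have $\|z^t\|_1\le\|Ax\|_A$, and $Az^t\to Ax$ as $t\to\infty$. So $z^t$ has a cluster point $z$, which lies in $\Delta(Ax)$ and satisfies $\|x-z\|_p\le C_1\sigma_k(x)_1$. Theorem 3.1 gives both claims.

(iii) Every feasible $w$ satisfies $\|w\|_1\ge\|Aw\|_A\ge(\|y\|_A-\varepsilon)^+$. Given $z\in\Delta(y)$, let $z'=(1-\varepsilon/\|y\|_A)^+z$, with $z'=0$ if $y=0$. Then $z'$ is feasible and attains this lower bound, and $\|z-z'\|_1\le\varepsilon$. So the estimate follows from Theorem 3.3(i). The first two coefficients are optimal already for $\varepsilon=0$. For the third, take $x=\varepsilon e^1$ and $y=Ax$, in which case $\Delta_\phi(y,\varepsilon)=\{0\}$. ~$\Box$
\gap

\textbf{Remark 4.2.} Independence of $y$ is essential in part (ii). Suppose only that ${\cal N}(A)$ contains no nonzero $k$-sparse vector. By compactness and homogeneity, $\|x\|_p\le L\{\sigma_k(x)_1+\phi(Ax)\}$ for some $L$. For feasible $x$, the left side of (\ref{robust}) is then at most $L\sigma_k(x)_1+L(\phi(y)+\varepsilon)+\|y\|_A$. Thus, for $\varepsilon>0$, a bound of the form (\ref{robust}) with $C_2$ depending on $(y,\varepsilon)$ does not require the weak RSP at all.
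\gap

The argument for Theorem 4.1(i) also applies to both forms of LASSO. In the constrained form, no term proportional to $\mu-\|x\|_1$ is needed; compare \cite[Definition 2.5]{ZL}.

\gap
\textbf{Corollary 4.3.} \emph{Let $A^T$ have the weak RSP of order $k$, and let $x\in\R^n$ and $y\in\R^m$.}

(i) \emph{If $\|x\|_1\le\mu$, then some solution $x^*$ of $\min\{\phi(Az-y):\|z\|_1\le\mu\}$ satisfies}
$$\|x-x^*\|_p\le C_{k,p}\,\sigma_k(x)_1+2q_\phi D_{k,p}\,\phi(Ax-y).$$

(ii) \emph{Let $\lambda>0$, and let $q=q_\phi$ for $\phi=\|\cdot\|_2$. Then some minimizer $x^*$ of $\frac12\|Az-y\|_2^2+\lambda\|z\|_1$ satisfies}
$$\|x-x^*\|_p\le C_{k,p}\,\sigma_k(x)_1+qD_{k,p}\{\|Ax-y\|_2+q\lambda\}.$$

\emph{Proof.} In either case, let $\bar z$ be a solution and put $h=A\bar z-y$. Every point of $\Delta(A\bar z)$ is again a solution. By Theorem 3.3(i) and (\ref{fit}), it suffices to bound $\phi(h)$. In (i), $\phi(h)\le\phi(Ax-y)$ because $x$ is feasible. In (ii), optimality gives $\|A^Th\|_\infty\le\lambda$. For $u\in\Delta(h)$, we then have $\|h\|_2^2=(A^Th)^Tu\le\lambda\|h\|_A\le\lambda q\|h\|_2$. ~$\Box$
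\gap

\textbf{Remark 4.4.} Xu and Zhao \cite{XZ} add constraints $Bz\le f$ to (\ref{P}). They assume the restricted weak RSP, i.e., Definition 2.1(a) with $\eta=A^T\nu+B^Th$ and $h\le0$. Their term $\varepsilon'$ can be removed too, although we do not find the best constant in this case. Let $S$ index $k$ largest entries of $|x|$. By the optimality condition, $x_S$ solves $\min\{\|z\|_1:Az=Ax_S,\ Bz\le Bx_S\}$. If $\bar z$ solves their model, then so does every solution of $\min\{\|z\|_1:Az=A\bar z,\ Bz\le f\}$. These two linear programs differ only in their right-hand sides. By \cite{MS}, the Hausdorff distance between their solution sets is at most a constant, independent of the right-hand sides, times the norm of that difference. Hence some solution $x^*$ of their model satisfies
$$\|x-x^*\|_2\le L\{\sigma_k(x)_1+\phi(Ax-y)+\varepsilon+\|Bx-f\|_2\},$$
where $L$ depends only on $A$, $B$ and $\phi$.

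\section{Size of the stability constants}

\subsection{Comparison with existing constants}

The number $\gamma(A,y)$ in (\ref{old}) is the Robinson's constant of the following system in $(z,t,u,v,w)$:
\begin{equation}\label{KKT}
\begin{gathered}
Az=y,\quad -t\le z\le t,\quad A^Tw-u+v=0,\\
u+v\le e,\quad(t,u,v)\ge0,\quad y^Tw-e^Tt=0.
\end{gathered}
\end{equation}
We use only Hoffman's bound \cite[Lemma 2.4]{ZJL}. It says that, for every choice of right-hand sides that keeps the system consistent, the Euclidean distance from a point to the solution set is at most $\gamma(A,y)$ times the $\ell_1$-norm of the constraint violation.

\gap
\textbf{Proposition 5.1.} \emph{Under the weak RSP of order $k$, $C_{k,2}\le2\gamma(A,y)$ for every $y$. If $m\ge2$, then $\gamma(A,\cdot)$ is unbounded near some $y^0\ne0$.}
\gap

\emph{Proof.} Fix $x$, and keep the coefficient matrix of (\ref{KKT}). Replace the right-hand sides of $Az=y$, $u+v\le e$ and the last equation by $Ax$, $0$ and $-\|Ax\|_A$, respectively. The solutions are now the points $(z,|z|,0,0,0)$ with $z\in\Delta(Ax)$. The point $(x,|x|,0,0,0)$ has violation $\|x\|_1-\|Ax\|_A$. Let $S$ index $k$ largest entries of $|x|$. Since $x_S$ is minimal, $\|Ax\|_A\ge\|x_S\|_1-\|x_{\overline S}\|_1$, so the violation is at most $2\sigma_k(x)_1$. Theorem 3.1 gives the first claim.

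For the second, let $[w^1,w^2]$ be an edge of the polytope $P=\{w:\|A^Tw\|_\infty\le1\}$. Choose $y^0\ne0$ so that this edge is the set of maximizers of $(y^0)^Tw$ over $P$, and let $y=y^0+\tau(w^1-w^2)$. For small $\tau>0$, the only maximizer of $y^Tw$ over $P$ is $w^1$. By duality, every solution of (\ref{KKT}) has $w=w^1$. Now take $z\in\Delta(y)$, $t=|z|$, $w=w^2$, $u=(A^Tw^2)^+$ and $v=(-A^Tw^2)^+$. Only the last equation is violated, by $\tau\|w^1-w^2\|_2^2$. Thus $\gamma(A,y)\ge1/(\tau\|w^1-w^2\|_2)$. ~$\Box$
\gap

Formula (\ref{C}) also gives bounds that involve no optimization problem. Let
$$\Gamma_{k,p}:=\max\Big\{\frac{\|g\|_p}{\sigma_k(g_T)_1}:~g\textrm{ elementary},~\|g_T\|_1>\tfrac12\|g\|_1\Big\}.$$
Let $\kappa$ be the circuit imbalance of $A$ \cite{ENV}, i.e., the largest ratio $|g_i/g_j|$ of two nonzero entries of an elementary vector.

\gap
\textbf{Theorem 5.2.} (i) \emph{$C_{k,p}\le\Gamma_{k,p}$, with equality if $n=m+1$.}

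(ii) \emph{Under the weak RSP of order $k$, $\Gamma_{k,p}\le(m+1)^{1/p}\kappa$.}

(iii) \emph{Under the stable NSP of order $k$ with constant $\rho$, we have $\widehat C_{k,1}\le\frac{2(1+\rho)}{1-\rho}$ and $C_{k,1}<\frac{2(1+\rho)}{1-\rho}$.}
\gap

\emph{Proof.} (i) A pair $(a,b)=(g_T,-g_{\overline T})\in{\cal C}$ contributes a nonzero ratio to $C_{k,p}$ only if $\|a\|_1>\|b\|_1$. Also $\dist_p(a,\Delta(Aa))\le\|a-b\|_p=\|g\|_p$. This proves the inequality. If $g$ spans ${\cal N}(A)$ and $\|g_T\|_1>\|g_{\overline T}\|_1$, then
$$\|g_T-tg\|_1=|1-t|\,\|g_T\|_1+|t|\,\|g_{\overline T}\|_1$$
is minimized only at $t=1$. So $\Delta(Aa)=\{b\}$, and equality follows.

(ii) If $\|g_T\|_1>\|g_{\overline T}\|_1$, then $g_T$ is not minimal, and hence not $k$-sparse. So $\sigma_k(g_T)_1\ge\min_{g_j\ne0}|g_j|\ge\|g\|_\infty/\kappa$. On the other hand, $\|g\|_p\le(m+1)^{1/p}\|g\|_\infty$.

(iii) Let $(a,b)\in{\cal C}$ and $g=a-b$. Then $\|a\|_1\ge\frac12\|g\|_1$, and any $k$ entries of $|g|$ sum to at most $\frac{\rho}{1+\rho}\|g\|_1$. Therefore $\sigma_k(a)_1\ge\frac{1-\rho}{2(1+\rho)}\|g\|_1$. The inequality is strict for each of the finitely many pairs (up to scaling) that contribute a nonzero ratio to $C_{k,1}$. ~$\Box$
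\gap

\textbf{Example 5.3.} Let $k=1$, $0\le\delta\le1$, and
$$A=\begin{pmatrix}1&\delta-2&0\\0&1&-1\end{pmatrix}.$$
The null space is spanned by $g=(2-\delta,1,1)^T$. Theorem 5.2(i) gives $C_{1,1}=4-\delta$. For $\delta>0$, no set $T$ carries exactly half of $\|g\|_1$, so $\widehat C_{1,1}=4-\delta$ as well. The smallest stable NSP constant is $\rho=1-\delta/2$, and the coefficient in (\ref{classic}) is $2(4-\delta)/\delta$. Thus (\ref{classic}) overestimates the true constant by the factor $2/\delta$.

\subsection{Evaluation of the constants}

The elementary vectors of a totally unimodular matrix are multiples of $\{0,\pm1\}$-vectors. The main example is the incidence matrix of a directed graph with redundant rows deleted. Its elementary vectors are supported on the cycles of the underlying graph, and the NSP of order $k$ holds exactly when $2k$ is less than the girth \cite{ZKV}. The next result quantifies stability, and it includes the case where $2k$ equals the girth.

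\gap
\textbf{Corollary 5.4.} \emph{Let $A$ be totally unimodular, and let $\ell$ be the smallest support size of an elementary vector. Then $A^T$ has the weak RSP of order $k$ if and only if $2k\le\ell$. In that case:}

(i) \emph{If $\ell$ is odd, then $C_{k,1}=2\ell/(\ell+1-2k)$.}

(ii) \emph{If $\ell$ is even, then $2\ell/(\ell+2-2k)\le C_{k,1}\le(2\ell+2)/(\ell+2-2k)$. The lower bound is exact if all elementary vectors have even support size, as they do for bipartite graphs.}
\gap

\emph{Proof.} If $|S|<\ell/2$, then every elementary vector satisfies $\|g_S\|_1<\|g_{\overline S}\|_1$. By Lemma 2.2, so does every nonzero null vector. Hence $\Delta(Ab)=\{b\}$ whenever $\|b\|_0<\ell/2$.

Take an elementary $\{0,\pm1\}$-vector $g$ with $\ell$ nonzero entries, and let $T$ consist of $\lfloor\ell/2\rfloor+1$ of their indices. The resulting split has $\Delta(Aa)=\{b\}$, so
$$C_{k,1}\ge\frac{\ell}{(\lfloor\ell/2\rfloor+1-k)^+}.$$
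This is infinite if $2k>\ell$, and otherwise it gives the stated lower bounds.

If $2k\le\ell$, then Theorem 5.2(i) bounds $C_{k,1}$ by the maximum of $j/(\lfloor j/2\rfloor+1-k)$ over the support sizes $j\ge\ell$ of elementary vectors. This ratio equals $2j/(j+1-2k)$ for odd $j$ and $2j/(j+2-2k)$ for even $j$. Both expressions are nonincreasing in $j$, and the second is smaller than the first. This gives the upper bounds. The assertion about the weak RSP follows from Theorem 3.1. ~$\Box$
\gap

For a bipartite graph of girth $\ell$, we have $k^*=\ell/2$ and $C_{k,1}=2k^*/(k^*+1-k)$. So the $\ell_1$-bound in Theorem 3.2 is attained for all $1\le k\le k^*$. For a rectangular grid of any size (at least $2\times2$), the NSP of order $2$ fails, and yet
$$\dist_1(x,\Delta(y))\le4\sigma_2(x)_1+3\|Ax-y\|_A,$$
with both coefficients optimal.

For general matrices, an efficiently computable replacement for (\ref{C}) should not be expected. Computing the NSP constant is NP-hard when $k$ is part of the input \cite{TP}. The exact stability constant is hard even in a case where the NSP constant can be read off from a single vector.

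\gap
\textbf{Corollary 5.5.} \emph{Computing $C_{1,1}$ is NP-hard, even for integer matrices with $n=m+1$ that have the NSP of order $1$.}
\gap

\emph{Proof.} The NP-complete partition problem \cite{K} asks whether given positive integers $\omega_1,\dots,\omega_N$ with even sum $2\beta$ have a subset with sum $\beta$. Let $g=(2\beta+1,2\beta,\omega_1,\dots,\omega_N)^T$. The equations $g_iz_1-g_1z_i=0$, $i=2,\dots,N+2$, define an integer matrix whose null space is spanned by $g$. The NSP of order $1$ holds because $2\beta+1<4\beta$.

If $\|g_T\|_1>\frac12\|g\|_1$, then $\|g_T\|_1\ge3\beta+1$, and so $\sigma_1(g_T)_1\ge\beta$. Equality holds exactly when $g_T$ consists of the entry $2\beta+1$ and some of the $\omega_i$ with sum $\beta$. By Theorem 5.2(i), the instance is solvable if and only if $C_{1,1}=(6\beta+1)/\beta$. ~$\Box$

\section{Conclusions}

The best constant in the weak stability of $\ell_1$-minimization is attained on a split of an elementary null vector. It depends only on the null space of the design matrix, and it is finite exactly under the weak RSP. It is the optimal coefficient of $\sigma_k(x)_1$ for every constraint norm and noise level. For the $\ell_1$-error, it also determines the optimal coefficient of the residual in the quotient norm. The same decomposition gives the exact constants for all minimizers under the NSP. Two quantities are not determined exactly here: the residual coefficient for $p>1$, which we know to within an additive $1$, and the coefficient of $\varepsilon$ for constraint norms other than the quotient norm.

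\begin{thebibliography}{99}
\bibitem{KZV} M. Kaba, M. Zhao, R. Vidal, D. Robinson and E. Mallada, What is the largest sparsity pattern that can be recovered by 1-norm minimization?, arXiv:1910.05652.
\end{thebibliography}

\end{document}
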